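\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\rlk}{rlk}
\DeclareMathOperator{\ohom}{OHOM}
\DeclareMathOperator{\supp}{supp}

\title{Contracting Ordered Homomorphism Complexes by Entrywise Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Braun, Browder, and Klee that an ordered homomorphism complex with cointerval target, restricted by a degree bound and a revlex bound, is empty or contractible.
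The proof rests on the observation that the faces of a cointerval complex are closed under entrywise minimum, which lets us write the contraction as a single formula.
We also show that this closure property characterizes cointerval complexes.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Cellular resolutions turn questions about the syzygies of a monomial ideal into questions of topology.
By a criterion of Bayer and Sturmfels \cite{BS}, a polyhedral complex labeled by monomials supports a free resolution as soon as each nonempty subcomplex cut out by a degree bound is contractible.

Corso and Nagel \cite{CN} and Nagel and Reiner \cite{NR} resolved several families of ideals by complexes whose cells are products of simplices.
Dochtermann and Engstr\"om \cite{DE} viewed such complexes as spaces of homomorphisms and extended the construction to the edge ideals of cointerval hypergraphs.
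Braun, Browder, and Klee \cite{BBK} then defined a complex $\ohom(G,H)$ for any two ordered simplicial complexes $G$ and $H$.
Their main theorem says that for cointerval $H$, the subcomplexes $\ohom(G,H)_\alpha^{\geq\beta}$ given by a degree bound and a revlex bound are empty or contractible.
They give two proofs: one deletes vertices one at a time, and the other applies a sequence of closure operators to the face poset.

The later work known to us concerns edge ideals, which correspond to taking $G$ to be a simplex.
Dochtermann and Mohammadi \cite{DM} realized the resolutions of \cite{DE} as iterated mapping cones, and Sk\"oldberg \cite{Sk} found an algebraic contracting homotopy in the case of graphs.
Dochtermann, Goeckner, and Pavelka \cite{DGP} described cointerval hypergraphs non-recursively, as complements of underclosed clutters.

This paper makes two contributions.
\begin{enumerate}
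\item We prove the theorem of Braun, Browder, and Klee in full, using only the definitions.
The new ingredient is that the entrywise minimum of two faces of a cointerval complex is a face, \emph{even when the two faces have different sizes}.
It follows that there is a least homomorphism, and that taking minima with longer and longer prefixes of it contracts the complex.
\item We show that closure under minima is equivalent to being cointerval.
The lemmas of \cite{BBK} on links and induced subcomplexes then follow in a few lines.
\end{enumerate}

Several of the ideas involved come from elsewhere.
Our minimum is the meet in the Borel order on monomials, as in Francisco, Mermin, and Schweig \cite[Section 2]{FMS}.
That closure under minima passes from constraints to their solutions, and so yields a least solution, is familiar in constraint satisfaction; see Jeavons and Cooper \cite{JC}.
Meyer and Opr\v{s}al \cite[Corollary 5.1]{MO} show that operations of this kind make each connected component of a homomorphism complex contractible, a result that we do not need and that does not give connectedness.
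Finally, the plan of fixing coordinates from left to right is taken from the second proof in \cite{BBK}, which builds on \cite{DE}.

Section~\ref{background} sets up notation.
Section~\ref{resolutions} states and proves the theorem and compares the proof with the earlier ones.
Section~\ref{properties}, on which the proof does not depend, contains the characterization.
All statement numbers and comments concerning \cite{BBK} refer to the arXiv version of March 2011; we have not consulted the text of the journal version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and Basic Constructions}\label{background}

This section recalls the constructions of \cite{BBK}, with faces and homomorphisms both written as words.

\subsection{Words and monomials}

A \emph{word} is a weakly increasing sequence $u=u_1\cdots u_r$ of letters from $[m]=\{1,\ldots,m\}$, where $r\geq0$.
We put $u_i=\infty$ for $i>r$.
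The \emph{prefixes} of $u$ are the words $u_1\cdots u_k$ with $0\leq k\leq r$.
For a set $F$ of positive integers, $u|_F$ is the word formed by the letters of $u$ whose positions lie in $F$.
We identify subsets of $[m]$ with strictly increasing words.

\begin{definition}
The \emph{meet} of two words $u$ and $v$ is the word $u\wedge v$ given by $(u\wedge v)_i=\min(u_i,v_i)$.
\end{definition}

For instance, $2357\wedge 14=1357$.
Since the meet is computed position by position,
\begin{equation}\label{restrict}
(u\wedge v)|_F=u|_F\wedge v|_F \, .
\end{equation}

To a word $u$ we attach the monomial $x_u=x_{u_1}\cdots x_{u_r}$ in $\field[x_1,\ldots,x_m]$, where $\field$ is a field.
In the \emph{revlex order} on monomials of a fixed degree, $x^a>x^b$ when the last nonzero entry of $a-b$ is negative.
In particular, replacing a factor $x_j$ by $x_i$ with $i<j$ makes a monomial larger.

\subsection{Ordered homomorphism complexes}

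Let $G$ and $H$ be simplicial complexes on $[n]$ and $[m]$.
An \emph{ordered simplicial homomorphism} from $G$ to $H$ is a weakly increasing map $[n]\to[m]$ that carries each face of $G$ to a face of $H$ of the same size.
In our notation, it is a word $\phi$ of length $n$ such that $\phi|_F\in H$ for every $F\in G$.

Let $P$ be the product of $n$ copies of the simplex with vertices $e_1,\ldots,e_m\in\mathbb{R}^m$.
The vertices of $P$ are indexed by $[m]^n$, and its cells by their vertex sets $W_1\times\cdots\times W_n$, where $\emptyset\neq W_i\subseteq[m]$.

\begin{definition}
The complex $\ohom(G,H)$ consists of the cells of $P$ all of whose vertices are ordered simplicial homomorphisms.
A cell is labeled by the least common multiple of the monomials $x_\phi$ of its vertices.
Given a monomial $x^\beta$ of degree $n$, the cells all of whose vertices satisfy $x_\phi\geq x^\beta$ form the subcomplex $\ohom(G,H)^{\geq\beta}$.
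Given also $\alpha\in\mathbb{Z}^m$, those among them whose label has degree at most $\alpha_j$ in $x_j$ for every $j$ form the subcomplex $\ohom(G,H)^{\geq\beta}_\alpha$.
\end{definition}

Write $\Delta=\ohom(G,H)^{\geq\beta}_\alpha$, and let $M$ be its vertex set.
Thus $M$ is the set of words $\phi$ of length $n$ such that
\begin{enumerate}
\item[(a)] $\phi|_F\in H$ for every $F\in G$;
\item[(b)] each $j\in[m]$ occurs at most $\alpha_j$ times in $\phi$;
\item[(c)] $x_\phi\geq x^\beta$.
\end{enumerate}
A least common multiple obeys a degree bound exactly when each of the monomials does, so $\Delta$ consists of all cells of $P$ whose vertices lie in $M$.
Write $\supp p_i\subseteq[m]$ for the set of indices of the nonzero coordinates of $p_i$.
Then, for a point $p=(p_1,\ldots,p_n)$ of $P$,
\begin{equation}\label{points}
p\in\Delta\quad\Longleftrightarrow\quad \supp p_1\times\cdots\times\supp p_n\subseteq M \, .
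\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cointerval complexes and the contraction}\label{resolutions}

In this section we recall the cointerval condition, state the theorem and its algebraic consequence, and prove both.

\begin{definition}[\cite{BBK}]
The \emph{right link} of a vertex $i$ of $H$ is the complex
\[
\rlk_H(i)=\{\sigma\subseteq\{i+1,\ldots,m\} : \{i\}\cup\sigma\in H\} \, .
\]
The complex $\{\emptyset\}$ is \emph{cointerval}.
Recursively, a complex $H$ of larger dimension is \emph{cointerval} if the right link of each of its vertices is cointerval and $\rlk_H(j)\subseteq\rlk_H(i)$ for all vertices $i<j$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{BBK}}]\label{main}
For every simplicial complex $G$ on $[n]$, cointerval complex $H$ on $[m]$, vector $\alpha\in\mathbb{Z}^m$, and monomial $x^\beta$ of degree $n$, the complex $\Delta=\ohom(G,H)^{\geq\beta}_\alpha$ is empty or contractible.
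\end{theorem}

\begin{corollary}[{\cite[Corollary 3.5 and Remark 3.6]{BBK}}]\label{maincor}
Under the same hypotheses, $\ohom(G,H)^{\geq\beta}$ supports a minimal linear free resolution of the ideal $I^{\geq\beta}_{G,H,ord}$ generated by its vertex labels.
\end{corollary}

\subsection{Proof by meets}

We take meets first of faces and then of homomorphisms.

\begin{lemma}[Meet Lemma]\label{meet}
If $H$ is cointerval and $\sigma,\tau\in H$, then $\sigma\wedge\tau\in H$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$.
If one of the two faces is empty, the meet is the other.
Otherwise write $\sigma=i\sigma'$ and $\tau=j\tau'$, where by symmetry the first letters satisfy $i\leq j$.
Since $\rlk_H(j)\subseteq\rlk_H(i)$, both $\sigma'$ and $\tau'$ lie in the cointerval complex $\rlk_H(i)$.
By induction so does $\sigma'\wedge\tau'$, and hence $\sigma\wedge\tau=i(\sigma'\wedge\tau')\in H$.
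\end{proof}

\begin{lemma}[Prefix Lemma]\label{prefix}
Let $H$ be cointerval.
If $\phi\in M$ and $v$ is a prefix of a word in $M$, then $\phi\wedge v\in M$.
\end{lemma}

\begin{proof}
The word $w=\phi\wedge v$ has length $n$, and we check the three conditions.

(a) For $F\in G$, the word $v|_F$ is a prefix of a face of $H$, so it is a face.
By \eqref{restrict} and Lemma~\ref{meet}, $w|_F=\phi|_F\wedge v|_F\in H$.

(b) Suppose the letter $j$ occupies positions $a,\ldots,b$ of $w$.
One of $\phi$ and $v$ has $j$ in position $b$.
That word is weakly increasing and entrywise at least $w$, so it has $j$ in all of the positions $a,\ldots,b$.
Thus $w$ inherits the bound $\alpha_j$ from $\phi$ or from $v$.

(c) We obtain $w$ from $\phi$ by lowering letters, so $x_w\geq x_\phi\geq x^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $M\neq\emptyset$, and let $\mu$ be the meet of all the words in $M$.
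By Lemma~\ref{prefix}, $M$ is closed under meets, so $\mu\in M$.
By the same lemma,
\begin{equation}\label{splice}
\mu_1\cdots\mu_k\,\phi_{k+1}\cdots\phi_n=\phi\wedge(\mu_1\cdots\mu_k)\in M
\qquad\text{for all $\phi\in M$ and $0\leq k\leq n$.}
\end{equation}
For $p\in\Delta$, $k\in[n]$, and $s\in[0,1]$, set
\[
h(p,\,k-1+s)=\bigl(e_{\mu_1},\ldots,e_{\mu_{k-1}},\ (1-s)p_k+s\,e_{\mu_k},\ p_{k+1},\ldots,p_n\bigr) \, .
\]
These expressions agree at integer times, so $h:\Delta\times[0,n]\to P$ is continuous.
Any sequence chosen from the supports on the right is obtained from some $\phi\in\supp p_1\times\cdots\times\supp p_n\subseteq M$ by overwriting its first $k-1$ or its first $k$ letters with those of $\mu$.
It lies in $M$ by \eqref{splice}, so $h$ takes values in $\Delta$ by \eqref{points}.
Since $h(p,0)=p$ and $h(p,n)$ is the vertex $\mu$, the map $h$ contracts $\Delta$.
\end{proof}

\begin{example}\label{ex}
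Let $G$ be the graph on $[3]$ whose only edge is $13$, and let $H$ be the cointerval graph with edges $12,13,14,23,24$.
For $\alpha=(1,2,1,1)$ and $x^\beta=x_4^3$ we have
\[
M=\{122,\,123,\,124,\,134,\,223,\,224,\,234\}
\]
and $\mu=122$.
The contraction moves the vertex $234$ along the edges $234\to134\to124\to122$.
\end{example}

The corollary is deduced as in \cite{BBK}, from the following criterion \cite{BS}, \cite[Proposition 4.5]{MS}.
Let the vertices of a polyhedral complex be labeled by monomials, and its cells by least common multiples.
The complex supports a free resolution of the ideal generated by the vertex labels if, for every monomial $x^\alpha$, the cells whose labels divide $x^\alpha$ form an empty or $\field$-acyclic subcomplex.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Theorem~\ref{main} verifies the criterion.
The label of a cell $W_1\times\cdots\times W_n$ is $\prod_i\prod_{j\in W_i}x_j$, because a single vertex can choose $j$ from every $W_i$ that contains it.
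The labels of a cell and of a codimension one face therefore differ by one variable.
Up to sign, these ratios are the nonzero entries of the differentials, so the resolution is linear and minimal.
\end{proof}

\begin{remark}
We used only that condition (c) survives the lowering of letters.
The theorem and the corollary thus remain true when (c) is replaced by $x_\phi\in J$, for any strongly stable ideal $J$.
\end{remark}

\subsection{Comparison with the earlier proofs}

The first proof in \cite{BBK} has four parts.
Right links of arbitrary faces are shown to be cointerval.
A Swapping Lemma, proved by cases, changes one letter of a homomorphism at its first disagreement with another.
A Removal Lemma, proved by a further induction, places the revlex smallest vertex in a unique facet.
An induction on the number of vertices then concludes by means of \cite[Lemma 6.4]{NR}.

Here Lemmas~\ref{meet} and~\ref{prefix} replace the first two parts; the Swapping Lemma is the special case of Lemma~\ref{prefix} in which $v$ agrees with $\phi$ before its last letter.
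No cases arise, because the meet treats all positions alike and commutes with restriction to a face of $G$.
The last two parts are not needed at all.

The second proof in \cite{BBK} is closer to ours.
It builds $2n$ closure operators on the face poset, choosing each target letter $g(k)$ from the image of the previous operators, and passes to order complexes.
Its essential step is that these operators take values in $\Delta$.
The justification given there uses the iterated right link of $g(1),\ldots,g(k-1)$, which in effect treats $G$ as a simplex, and it does not check the degree bound for $k>1$.
In Example~\ref{ex}, for instance, that link has no vertices when $k=3$.
The Swapping Lemma supplies what is missing, so the completed argument uses both that lemma and the closure operators.
In our proof the target $\mu$ is known from the start, the whole verification is the identity \eqref{splice}, and no poset topology is used.

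%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A characterization of cointerval complexes}\label{properties}

We close by showing that the Meet Lemma captures the recursive definition exactly.

\begin{proposition}\label{char}
A simplicial complex $H$ is cointerval if and only if its faces are closed under meets.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{meet}.
Suppose that $H$ is closed under meets.
For $\sigma,\tau\in\rlk_H(i)$ we have $i(\sigma\wedge\tau)=i\sigma\wedge i\tau\in H$.
So $\rlk_H(i)$ is closed under meets, and it is cointerval by induction on dimension.
For vertices $i<j$ and $\tau\in\rlk_H(j)$ we have $i\tau=i\wedge j\tau\in H$, so $\tau\in\rlk_H(i)$.
\end{proof}

\begin{corollary}[{\cite[Lemmas 4.2 and 4.4]{BBK}}]
Induced subcomplexes and links of a cointerval complex are cointerval.
\end{corollary}

\begin{proof}
By Proposition~\ref{char} it suffices to check closure under meets.
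For induced subcomplexes this follows from $\sigma\wedge\tau\subseteq\sigma\cup\tau$.
For links, note that a word $u$ is determined by the function $c_u(j)=\#\{i:u_i\leq j\}$, and that $c_{u\wedge v}=\max(c_u,c_v)$.
If $\sigma$ and $\tau$ lie in the link of a face $\rho$, then $\sigma\wedge\tau$ is disjoint from $\rho$, and
\[
(\sigma\wedge\tau)\cup\rho=(\sigma\cup\rho)\wedge(\tau\cup\rho) \, ,
\]
since both sides have the function $\max(c_\sigma,c_\tau)+c_\rho$.
The right side is a face, so $\sigma\wedge\tau$ lies in the link.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
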